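\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathfrak{A}}
\def\Sym{\mathfrak{S}}
\def\BB{\mathcal{B}}
\def\MM{\mathcal{M}}
\def\Cl{\mathrm{Cl}}
\def\Pic{\mathrm{Pic}}
\def\Tub{\mathrm{Tub}}
\def\mult{\mathrm{mult}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Invariant forms, Burkhardt quartic, and Barth double solid]{Invariant forms at the nodes of the Burkhardt quartic and the Barth double solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Przyjalkowski, and Shramov showed that the Burkhardt quartic and the Barth sextic double solid
are rational and $\A_5$-birationally superrigid $\A_5$-Fano threefolds.
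We give one short proof for both varieties, which can be checked by hand.
In each case the invariant class group is found by evaluating two invariant polynomials at three points,
with no information about the full class group.
\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

Let a finite group $G$ act on a Fano threefold $X$ with terminal singularities.
One calls $X$ a \emph{$G$-Fano threefold} if the invariant class group $\Cl(X)^G$ has rank~$1$.
Such a threefold is \emph{$G$-birationally superrigid} if every $G$-equivariant birational map from it to a $G$-Mori fibre space
is an isomorphism. Non-isomorphic rational threefolds with this property yield non-conjugate copies of $G$
in the Cremona group of~$\P^3$. This paper is about two examples for the icosahedral group~$\A_5$,
which were found in~\cite{CPS}.

Write $\sigma_k$ for the elementary symmetric polynomial of degree $k$ in $x_0,\ldots,x_5$.
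The \emph{Burkhardt quartic} is the threefold
$$
\{\sigma_1=\sigma_4=0\}\subset\P^5.
$$
The \emph{standard} subgroup $\A_5\subset\Sym_6$ acts on it by even permutations of $x_0,\ldots,x_4$.

\begin{theorem}[{\cite[Theorem~1.1]{CPS}}]
\label{theorem:Burkhardt}
With the standard action of $\A_5$, the Burkhardt quartic is an $\A_5$-Fano threefold.
It is rational and $\A_5$-birationally superrigid.
\end{theorem}

Put $\tau=\frac{1+\sqrt5}{2}$. The \emph{Barth sextic} $\BB\subset\P^3$ has equation
\begin{equation}
\label{eq:Barth}
4(\tau^2x^2-y^2)(\tau^2y^2-z^2)(\tau^2z^2-x^2)=(1+2\tau)\,t^2(x^2+y^2+z^2-t^2)^2,
\end{equation}
see~\cite{Barth}. It is preserved by the group $\A_5$ that fixes $t$ and acts on $(x,y,z)$
by the rotations of the icosahedron whose vertices are the cyclic permutations of $(\pm\tau,\pm1,0)$.

\begin{theorem}[{\cite[Theorem~1.2]{CPS}}]
\label{theorem:Barth}
The double solid with branch surface $\BB$ is an $\A_5$-Fano threefold.
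It is rational and $\A_5$-birationally superrigid.
\end{theorem}

The main difficulty in both theorems is the $\A_5$-Fano property.
The proof in~\cite{CPS} starts from the ranks $16$ and $14$ of the two class groups,
taken from \cite{Kaloghiros} and~\cite{Endrass}.
It then finds an orbit of twenty surfaces on each threefold, determines how they intersect,
and computes the ranks of the resulting $20\times20$ matrices.
For the Burkhardt quartic there are two later approaches:
the $\Sym_6$-action on the class group is obtained in~\cite{CKS} with the help of small resolutions of the Coble fourfold,
and the invariant ranks for all groups of automorphisms are computed with Magma in~\cite[\S2]{CTZ}.
We know of no later proof for the double solid.

All these arguments describe the full class group first. We avoid this step.
By Stokes' theorem, a Weil divisor imposes a linear relation on the values at the nodes of all cubic forms
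(quintic forms, for the double solid), and a node enters this relation exactly when the divisor is not Cartier there.
For an invariant divisor, one of the three orbits of nodes drops out because of a sign.
The other two drop out when we substitute the forms
$$
\sigma_3,\quad x_5\sigma_2
\qquad\text{or}\qquad
t^3(q-3t^2),\quad t^3(q-t^2),
$$
where $q=x^2+y^2+z^2$.

The relation just mentioned is the easy half of the defect formula of Clemens and Werner
(see \cite{Clemens} and \cite{Werner}, and also \cite{Schoen} and \cite{Cynk}), written equivariantly.
We prove it directly, by integrating over tubes as in~\cite{Griffiths}.
A group action on the cubics through the nodes of a quartic was used, for another purpose, in~\cite{Beauville}.
The remaining steps are shorter versions of known arguments.
For superrigidity we follow \cite{Corti}, \cite{Mella}, \cite{CheltsovPark}, and~\cite{CPS},
except that curves are excluded on both threefolds at once by invariants of low degree.
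Rationality comes from a pencil of cubic surfaces with two skew lines.
For the double solid this idea is taken from~\cite{CPS}; our choice of lines reduces it to one identity with three coefficients.

Apart from textbook facts, we use the classical lists of nodes of the two threefolds,
the Lefschetz theorem for Picard groups, the Noether--Fano inequality, and two local inequalities of Corti.

\medskip
\textbf{Notation and conventions.}
We work over $\C$, except in Lemma~\ref{lemma:cubic}. From now on $G=\A_5$.
A node is an ordinary double point. A form of degree $d$ is a weighted homogeneous polynomial of degree~$d$.

\section{Nodal quartics and sextic double solids}
\label{section:nodal}

Let $m\in\{1,3\}$, and let $W$ be the smooth locus of $\P(1,1,1,1,m)$.
Let $X=\{F=0\}$ be a hypersurface of degree $m+3$ in $\P(1,1,1,1,m)$ that is contained in $W$ and has only nodes as singularities.
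Thus $X$ is a quartic threefold for $m=1$ and a sextic double solid for $m=3$.
It is a terminal Fano threefold, and $H=-K_X$ is the class of $\mathcal{O}_X(1)$.
The linear system $|H|$ defines a finite morphism, and $H^3$ equals $4$ or $2$, respectively.
The Lefschetz theorem gives $\Pic(X)=\Z H$, see~\cite[Theorem~3.7]{Mori}.

Assume that $G$ acts faithfully on $X$ through linear transformations of $\C^5$ that respect the weights.
Since $G$ has no non-trivial characters of degree one, these transformations preserve $F$ and have determinant~$1$.

\begin{lemma}
\label{lemma:pairing}
To a Weil divisor $D$ on $X$, a form $f$ of degree $m+2$, and a node $P$ of $X$
one can attach a complex number $\langle D,f\rangle_P$, additive in $D$ and linear in $f$, so that
\begin{itemize}
\item[(i)] the sum of $\langle D,f\rangle_P$ over all nodes $P$ is zero;
\item[(ii)] $\langle g(D),f\rangle_{g(P)}=\langle D,g^*f\rangle_P$ for every $g\in G$;
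\item[(iii)] $\langle D,f\rangle_P=0$ if and only if $f(P)=0$ or $D$ is Cartier at $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the contraction of the volume form of $\C^5$ with the weighted Euler vector field.
It has weight $m+4$, so that
$$
\eta_f=\frac{f\,\Omega}{F^2}
$$
is a holomorphic $4$-form on the fourfold $W\setminus X$. This form is closed, and $g^*\eta_f=\eta_{g^*f}$.

Let $U$ be the smooth locus of $X$. Denote by $\ell_P(D)\in H_3(U,\Z)$ the class of the link of $D$ at~$P$,
that is, of the intersection of $D$ with a small sphere around~$P$.
Recall that the Leray tube map
$$
\Tub\colon H_3(U,\Z)\to H_4(W\setminus X,\Z)
$$
replaces each point of a cycle by the boundary of a disc transversal to $X$ at this point. Put
$$
\langle D,f\rangle_P=\int_{\Tub(\ell_P(D))}\eta_f.
$$
Taken together, the links bound the part of $D$ outside the small balls. Hence $\sum_P\ell_P(D)=0$, which gives~(i).
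Links and tubes are preserved by automorphisms of the pair $(W,X)$, which gives~(ii).

To prove~(iii), identify an analytic neighborhood of $P$ in $W$ with a ball around $0$ in the space of $2\times2$ matrices $Z$,
so that $X$ is given by $\det Z=0$. Then
$$
\eta_f=h(Z)\,\frac{dZ}{(\det Z)^2},
$$
where $dZ$ is the standard holomorphic volume form, $h$ is holomorphic, and $h(0)=0$ if and only if $f(P)=0$.
The analytic local class group of the node is freely generated by the plane $\Pi$ of matrices with zero second column.
So near $P$ we have $D\sim k\Pi$ for an integer $k$, which vanishes if and only if $D$ is Cartier at $P$.
In the link of $X$, the link of a divisor is Poincar\'e dual to its first Chern class.
Therefore $\ell_P(D)=k\,\ell_P(\Pi)$.

The link of $\Pi$ consists of the matrices $\varepsilon\left(\begin{smallmatrix}u&0\\ v&0\end{smallmatrix}\right)$
with $|u|^2+|v|^2=1$, where $\varepsilon>0$ is small. Such a matrix is the center of the disc
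$$
\varepsilon\begin{pmatrix}u&-\mu\bar v\\ v&\mu\bar u\end{pmatrix},\qquad |\mu|\le1.
$$
On this disc $\det Z=\varepsilon^2\mu$, so it meets $X$ only at its center, and transversally.
The boundaries of these discs sweep out $\varepsilon\mathrm{U}(2)$, which is thus the tube over the link of~$\Pi$.

The form $dZ/(\det Z)^2$ is invariant under left multiplication by $\mathrm{GL}_2(\C)$.
Its restriction to $\mathrm{U}(2)$ is not zero, because a real basis of $\mathfrak{u}(2)$ is a complex basis of $\mathfrak{gl}_2(\C)$.
Hence it induces on $\varepsilon\mathrm{U}(2)$ the Haar probability measure multiplied by a constant $c\ne0$.
This measure is invariant under $Z\mapsto e^{i\theta}Z$, and the mean value of $h$ on every circle $\{e^{i\theta}Z\}$ is $h(0)$.
We conclude that $\langle D,f\rangle_P=c\,k\,h(0)$, and (iii) follows.
\end{proof}

\begin{proposition}
\label{proposition:Cl}
Suppose that every $G$-orbit of nodes of $X$ contains a point $P$ with one of the following properties:
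\begin{itemize}
\item[(a)] some $g\in G$ sends a vector of $\C^5$ representing $P$ to its negative;
\item[(b)] some $G$-invariant form $f$ of degree $m+2$ is non-zero at $P$ and vanishes at all nodes outside the orbit of~$P$.
\end{itemize}
Then $\Cl(X)^G=\Z H$.
\end{proposition}

\begin{proof}
Let $D$ be a Weil divisor whose class is $G$-invariant.
Since $\Pic(X)=\Z H$, it suffices to show that $D$ is Cartier at each of the chosen points~$P$.
By Lemma~\ref{lemma:pairing}(iii), the pairing vanishes on principal divisors.
So we may replace $g(D)$ by $D$ in Lemma~\ref{lemma:pairing}(ii).

In case~(a), note that all the weights are odd, and so is $m+2$.
Thus $g(P)=P$, and $f+g^*f$ vanishes at $P$ for every form $f$ of degree $m+2$.
Choosing $f$ with $f(P)\ne0$, we get
$$
2\langle D,f\rangle_P=\langle D,f+g^*f\rangle_P=0.
$$
In case~(b), the number $\langle D,f\rangle_Q$ equals $\langle D,f\rangle_P$ for all $Q$ in the orbit of $P$,
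and equals zero for all other nodes $Q$. Hence $\langle D,f\rangle_P=0$ by Lemma~\ref{lemma:pairing}(i).
In both cases $D$ is Cartier at~$P$ by Lemma~\ref{lemma:pairing}(iii).
\end{proof}

Case (a) is a version of the familiar fact that an invariant divisor is Cartier at a node
whose stabilizer swaps the two families of planes in the tangent cone.

\begin{proposition}
\label{proposition:rigid}
Suppose that $\Cl(X)^G=\Z H$, and that the $G$-invariant forms of degrees $1$, $2$, and $3$ have finitely many common zeros on~$X$.
If $X$ is a quartic, suppose also that no $G$-orbit of nodes lies in a plane.
Then $X$ is $G$-birationally superrigid.
\end{proposition}

\begin{proof}
Assume the contrary. The Noether--Fano inequality \cite[Corollary~3.3.3]{CheltsovShramov} provides an integer $n>0$ and
a $G$-invariant linear system $\MM\subset|nH|$ without fixed components such that the pair $(X,\frac1n\MM)$ is not canonical.
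Let $M_1$ and $M_2$ be general members of~$\MM$. The effective cycle $M_1\cdot M_2$ has degree
$$
H\cdot M_1\cdot M_2\le4n^2.
$$

Suppose first that the pair is not canonical along an irreducible curve~$\Gamma$.
Then $\mult_\Gamma\MM>n$, so each of the $r$ curves in the orbit of $\Gamma$ appears in $M_1\cdot M_2$ with multiplicity greater than $n^2$.
This gives $r(H\cdot\Gamma)\le3$. Since $G$ has no subgroups of index $2$ or $3$, the curve $\Gamma$ is invariant.
It is not fixed pointwise: the tangent space at a fixed smooth point of $X$ is a faithful three-dimensional representation of $G$,
and so has no invariant vectors.
Thus the simple group $G$ acts faithfully on the normalization of~$\Gamma$.
The stabilizers there are cyclic, so every orbit has at least $12$ points.
But a form of degree $1$, $2$, or $3$ that does not vanish on $\Gamma$ has between $1$ and $9$ zeros on the normalization.
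Hence all invariant forms of these degrees vanish on $\Gamma$, contrary to our assumption.

So the pair fails to be canonical at an isolated point~$P$.
If $X$ is smooth at $P$, then $\mult_P(M_1\cdot M_2)>4n^2$ by \cite[Corollary~3.4]{Corti}.
This contradicts the bound on the degree, since a general member of $|H|$ through $P$ contains no component of $M_1\cdot M_2$.

Thus $P$ is a node. Let $\delta$ be the multiplicity of $\MM$ along the exceptional divisor of the blow up of~$P$.
Then $\delta>n$ by \cite[Theorem~3.10]{Corti}.
If $X$ is a quartic, blow up four non-coplanar points in the orbit of $P$, and let $E$ be the sum of the exceptional divisors.
Such points are cut out by quadrics as a scheme, so $2H-E$ is nef (we keep the letter $H$ for the pull-back).
Intersecting this divisor with the proper transforms of $M_1$ and $M_2$, and using $E^3=8$, we get
$$
0\le(2H-E)\cdot(nH-\delta E)^2=8n^2-8\delta^2.
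$$
If $X$ is a double solid, blow up $P$ only. In affine coordinates centered at $P$, the threefold $X$ is given by $w^2=\phi(y_1,y_2,y_3)$.
The sections $y_1,y_2,y_3$ of $H$ have no common zeros on $X\setminus\{P\}$, and none on the projectivized tangent cone $E$.
Hence $H-E$ is nef, and
$$
0\le(H-E)\cdot(nH-\delta E)^2=2n^2-2\delta^2.
$$
In both cases $\delta\le n$, which is a contradiction.
\end{proof}

For rationality we need the following classical fact.

\begin{lemma}
\label{lemma:cubic}
Let $S\subset\P^3_K$ be an integral cubic surface over a field $K$ of characteristic zero.
Suppose that $S$ contains two disjoint lines defined over $K$, and is not singular along either of them.
Then $S$ is rational over~$K$.
\end{lemma}

\begin{proof}
Choose coordinates in which the lines are $u_0=u_1=0$ and $v_0=v_1=0$.
Then $S$ is given by $\Phi+\Psi=0$, where $\Phi$ and $\Psi$ have bidegrees $(2,1)$ and $(1,2)$ in $(u,v)$.
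Neither of them is zero, since otherwise $S$ would be singular along one of the lines. The map
$$
(\alpha,\beta)\mapsto[1:\alpha:\gamma:\gamma\beta],\qquad
\gamma=-\frac{\Phi(1,\alpha,1,\beta)}{\Psi(1,\alpha,1,\beta)},
$$
takes values in $S$ and has inverse $(u_1/u_0,\,v_1/v_0)$.
\end{proof}

\section{Burkhardt quartic}
\label{section:Burkhardt}

Let $X$ be the Burkhardt quartic in $\P^4=\{\sigma_1=0\}$.
Denote by $e_0,\ldots,e_5$ the standard basis of $\C^6$, and put $\omega=e^{2\pi i/3}$.
The singularities of $X$ are $45$ nodes: the $15$ points $[e_i-e_j]$,
and the $30$ points obtained from $[1:1:\omega:\omega:\omega^2:\omega^2]$ by permuting coordinates, see~\cite[Chapter~5]{Hunt}.

The first $15$ nodes form two $G$-orbits
$$
\Sigma_{10}=\{[e_i-e_j]\mid i<j\le4\},\qquad \Sigma_5=\{[e_i-e_5]\mid i\le4\}.
$$
The other $30$ form a single $G$-orbit $\Sigma_{30}$.
Indeed, after scaling to $x_5=1$ the remaining coordinates are a permutation of $(1,\omega,\omega,\omega^2,\omega^2)$,
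and the repeated entries allow us to take this permutation even.

\begin{proof}[Proof of Theorem~\ref{theorem:Burkhardt}]
The permutation $(0\,1)(2\,3)$ sends $e_0-e_1$ to its negative, so $\Sigma_{10}$ satisfies condition~(a) of Proposition~\ref{proposition:Cl}.
The polynomial $\prod(T-x_i)$ equals $T^6-T^4$ at the vectors $e_i-e_j$,
and equals $(T^3-1)^2$ at $(1,1,\omega,\omega,\omega^2,\omega^2)$.
Hence, among the nodes, the invariant cubic $\sigma_3$ is non-zero exactly on $\Sigma_{30}$,
and the invariant cubic $x_5\sigma_2$ is non-zero exactly on~$\Sigma_5$.
These two orbits satisfy condition~(b), and therefore $\Cl(X)^G=\Z H$.

At a common zero on $X$ of the invariant forms $x_5$, $\sigma_2$, and $\sigma_3$ we have $\prod(T-x_i)=T^6-\sigma_5T$.
So, up to scaling, $x_0,\ldots,x_4$ are the five fifth roots of unity, which leaves finitely many points.
The representation of $G$ in $\{\sigma_1=0\}\subset\C^6$ is the sum of irreducible representations of dimensions $1$ and~$4$.
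Since no node is fixed by $G$, no orbit of nodes lies in a plane.
By Proposition~\ref{proposition:rigid}, the threefold $X$ is $G$-birationally superrigid.

Rationality of $X$ is due to Todd~\cite{Todd}.
For completeness, here is a version of Baker's argument with three planes (cf.~\cite[\S4]{BruinNasserden}).
Let $\Pi_{ijk}\subset\P^4$ be the plane $x_j=\omega x_i$, $x_k=\omega^2x_i$.
On this plane $\prod(T-x_l)$ has the shape $(T^3-a)(T^3+bT+c)$, with no $T^2$ term, so $\Pi_{ijk}\subset X$.
The planes $\Pi_{012}$, $\Pi_{034}$, and $\Pi_{135}$ meet pairwise in points,
and the common point $[1:1:\omega:\omega:\omega^2:\omega^2]$ of the last two does not lie on the first.
The generic fibre of the projection of $X$ from $\Pi_{012}$ is an integral cubic surface over $\C(\P^1)$,
which is smooth away from $\Pi_{012}$ by Bertini's theorem.
The other two planes cut out on it two disjoint lines not contained in~$\Pi_{012}$.
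Thus $X$ is rational by Lemma~\ref{lemma:cubic}.
\end{proof}

\section{Barth sextic double solid}
\label{section:Barth}

Put $q=x^2+y^2+z^2$ and $C=t(t^2-q)$, and consider the linear forms
\begin{align*}
a_1&=x-\tau^{-1}y, & a_2&=y-\tau^{-1}z, & a_3&=z-\tau^{-1}x,\\
b_1&=\tau x+y, & b_2&=\tau y+z, & b_3&=\tau z+x.
\end{align*}
We have $\tau a_1b_1=\tau^2x^2-y^2$ and $1+2\tau=\tau^3$.
So the double solid $X$ branched over the sextic~\eqref{eq:Barth} is given in $\P(1,1,1,1,3)$ by
$$
w^2=C^2-4a_1a_2a_3b_1b_2b_3.
$$
The action of $G$ has a unique lift to $X$, and this lift fixes~$w$.
By \cite[\S1]{Barth}, the singularities of $\BB$ are $65$ nodes, which form three $G$-orbits.
The corresponding orbits of nodes of $X$ have lengths $15$, $30$, and $20$, and are represented by the points
$$
P_{15}=[1:0:0:0:0],\qquad P_{30}=[1:0:0:1:0],\qquad P_{20}=[1:1:1:1:0]
$$
in the coordinates $[x:y:z:t:w]$.

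\begin{proposition}
\label{proposition:rational}
The double solid $X$ is birational to $\P^3$.
\end{proposition}

\begin{proof}
Put $s=x+y+z$. We claim that
\begin{equation}
\label{eq:identity}
a_1a_2a_3+b_1b_2b_3=2s(xy+yz+zx)=s(s^2-q).
\end{equation}
Both sides of the first equality are invariant under cyclic permutations of $x,y,z$ and do not contain $x^3$.
It remains to compare the coefficients of $x^2y$, $xy^2$, and $xyz$:
$$
\tau^2-\tau^{-1}=2,\qquad \tau+\tau^{-2}=2,\qquad 2+\tau^3-\tau^{-3}=6.
$$

Now consider the polynomial
$$
R=a_1b_2b_3\,\lambda^2-C\lambda+b_1a_2a_3.
$$
As a quadratic polynomial in $\lambda$, it has coprime coefficients, and its discriminant is the equation of $\BB$, which is not a square.
Hence $R$ is irreducible, and $\C(X)$ is the function field of the cubic surface $S=\{R=0\}$ over $\C(\lambda)$.
By~\eqref{eq:identity}, we have
$$
R\big\vert_{t=\pm s}=(\lambda a_1\mp b_1)(\lambda b_2b_3\mp a_2a_3).
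$$
So $S$ contains the two lines
$$
L_\pm=\{t=\pm s,\ \lambda a_1=\pm b_1\}.
$$
They are disjoint, because $t=s=a_1=b_1=0$ implies $x=y=z=t=0$.
At the point $[0:0:1:\pm1]$ of $L_\pm$, the factor $\lambda b_2b_3\mp a_2a_3$ equals $\tau\lambda\pm\tau^{-1}\ne0$.
Thus the section of $S$ by the plane $t=\pm s$ is smooth at this point, and so is~$S$.
By Lemma~\ref{lemma:cubic}, the surface $S$ is rational over $\C(\lambda)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Barth}]
The group $G$ contains the rotation $(x,y,z)\mapsto(-x,-y,z)$, so $P_{15}$ satisfies condition~(a) of Proposition~\ref{proposition:Cl}.
At the points $P_{15}$, $P_{30}$, $P_{20}$, the invariant quintic $t^3(q-3t^2)$ takes the values $0$, $-2$, $0$,
and the invariant quintic $t^3(q-t^2)$ takes the values $0$, $0$,~$2$.
Hence $P_{30}$ and $P_{20}$ satisfy condition~(b), and $\Cl(X)^G=\Z H$.

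The common zeros on $X$ of the invariant forms $t$, $q$, and $w$
are the points of the plane $t=w=0$ where the smooth conic $q=0$ meets the six lines $a_i=0$ and $b_i=0$.
There are finitely many of them, so $X$ is $G$-birationally superrigid by Proposition~\ref{proposition:rigid}.
It is rational by Proposition~\ref{proposition:rational}.
\end{proof}

\begin{thebibliography}{CKS20}

\bibitem[Ba96]{Barth}
W.~Barth, \emph{Two projective surfaces with many nodes, admitting the symmetries of the icosahedron},
J. Algebraic Geom. \textbf{5} (1996), 173--186.

\bibitem[Be12]{Beauville}
A.~Beauville, \emph{Non-rationality of the $\Sym_6$-symmetric quartic threefolds}, arXiv:1212.5345.

\bibitem[BN17]{BruinNasserden}
N.~Bruin, B.~Nasserden, \emph{Arithmetic aspects of the Burkhardt quartic threefold}, arXiv:1705.09006.

\bibitem[CKS20]{CKS}
I.~Cheltsov, A.~Kuznetsov, C.~Shramov, \emph{Coble fourfold, $\Sym_6$-invariant quartic threefolds, and Wiman--Edge sextics},
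Algebra Number Theory \textbf{14} (2020), 213--274; arXiv:1712.08906.

\bibitem[CP10]{CheltsovPark}
I.~Cheltsov, J.~Park, \emph{Sextic double solids}, Progr. Math. \textbf{282} (2010), 75--132.

\bibitem[CPS16]{CPS}
I.~Cheltsov, V.~Przyjalkowski, C.~Shramov, \emph{Burkhardt quartic, Barth sextic, and the icosahedron}, arXiv:1606.04372.

\bibitem[CS15]{CheltsovShramov}
I.~Cheltsov, C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2015.

\bibitem[CTZ23]{CTZ}
I.~Cheltsov, Yu.~Tschinkel, Zh.~Zhang, \emph{Equivariant geometry of the Segre cubic and the Burkhardt quartic}, arXiv:2308.15271.

\bibitem[Cl83]{Clemens}
C.\,H.~Clemens, \emph{Double solids}, Adv. Math. \textbf{47} (1983), 107--230.

\bibitem[Co00]{Corti}
A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry},
London Math. Soc. Lecture Note Ser. \textbf{281} (2000), 259--312.

\bibitem[Cy01]{Cynk}
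S.~Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta Math. \textbf{104} (2001), 325--331.

\bibitem[En99]{Endrass}
S.~Endra\ss, \emph{On the divisor class group of double solids}, Manuscripta Math. \textbf{99} (1999), 341--358.

\bibitem[Gr69]{Griffiths}
P.~Griffiths, \emph{On the periods of certain rational integrals. I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[Hu96]{Hunt}
B.~Hunt, \emph{The geometry of some special arithmetic quotients}, Lecture Notes in Math. \textbf{1637}, Springer, 1996.

\bibitem[Ka11]{Kaloghiros}
A.-S.~Kaloghiros, \emph{The defect of Fano $3$-folds}, J. Algebraic Geom. \textbf{20} (2011), 127--149.

\bibitem[Me04]{Mella}
M.~Mella, \emph{Birational geometry of quartic $3$-folds. II. The importance of being $\mathbb{Q}$-factorial},
Math. Ann. \textbf{330} (2004), 107--126.

\bibitem[Mo75]{Mori}
S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

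\bibitem[Sc85]{Schoen}
C.~Schoen, \emph{Algebraic cycles on certain desingularized nodal hypersurfaces}, Math. Ann. \textbf{270} (1985), 17--27.

\bibitem[To36]{Todd}
J.~Todd, \emph{On a quartic primal with forty-five nodes, in space of four dimensions}, Q. J. Math. \textbf{7} (1936), 168--174.

\bibitem[We87]{Werner}
J.~Werner, \emph{Kleine Aufl\"osungen spezieller dreidimensionaler Variet\"aten}, Bonner Math. Schriften \textbf{186} (1987);
English translation by S.~Venter and N.~Addington, arXiv:2208.01383.

\end{thebibliography}

\end{document}
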